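\documentclass[final,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{mytheorem}{Theorem}
\newtheorem{mylemma}{Lemma}
\newtheorem{myassumption}{Assumption}
\newtheorem{myremark}{Remark}

\newcommand{\Wt}{\widetilde{W}}
\newcommand{\Wh}{\widehat{W}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\def\beginproof{\indent {\it Proof:~}}
\def\endproof{\qquad $\Box$}

\begin{document}

\title{Convergence of monolithic BDDC and FETI-DP algorithms for Stokes and
Oseen equations with continuous pressures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convergence theory is given for the monolithic BDDC and FETI-DP algorithms,
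in which a continuous pressure is treated on the subdomain interface like one
more velocity component and an indefinite interface problem is solved by GMRES.
For the Stokes equations in two and three dimensions, the residual is proved to
be halved every $C(1+\log(H/h))$ steps, for any number of subdomains. This is
the rate known for positive definite elliptic problems. When the subdomain
boundary fluxes are among the primal variables, $C$ is also independent of the
inf-sup constant of the whole domain, of viscosity jumps across the interface
and, for almost incompressible elasticity, of the Poisson ratio. For the Oseen
equations, $C(1+\log(H/h))^{2+\delta}$ steps suffice for any $\delta>0$. Here
$C$ depends on the strength of the convection, but neither the convection nor
the subdomain size is required to be small.
\end{abstract}

\section{Introduction}

The dual-primal finite element tearing and interconnecting (FETI-DP) method is
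due to Farhat {\em et al.}~\cite{FLLPR}, and balancing domain decomposition by
constraints (BDDC) to Dohrmann~\cite{Doh}. Both are built on a problem in which
the subdomains are coupled only through a few coarse level primal variables. For
positive definite elliptic problems the two preconditioned operators have
essentially the same eigenvalues \cite{MDT}, and their condition numbers are at
most $C(1+\log(H/h))^2$, where $H$ is the subdomain size and $h$ the mesh size,
cf.~\cite{MT,KWD,KW}. The conjugate gradient method therefore needs
$O(1+\log(H/h))$ steps for a fixed reduction of the error.

These results were carried over to the incompressible Stokes equations by
Li~\cite{Li} and by Li and Widlund~\cite{LW}. The pressure has to be
discontinuous across the interface, so that the iteration can be confined to a
subspace where the problem is positive definite. For such pressures, Sogn and
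Takacs~\cite{ST} obtained a solver which is not affected by the inf-sup constant
$\beta$ of the whole domain.

Many popular elements, the Taylor--Hood family among them, have continuous
pressures. Li and Tu \cite{LT,TL13,TL15} treated this case by tearing only the
velocity. They obtained a positive semi-definite system for the Lagrange
multipliers and the interface pressures, and, with a block diagonal Dirichlet
preconditioner, the condition number bound $C(1+\log(H/h))^2/\beta^2$. Their
approach has been extended to almost incompressible elasticity \cite{WZSP} and
to poroelasticity \cite{CPZ}, again on the basis of a global inf-sup condition.
The dependence on $\beta$ is a real restriction; in a channel, for example,
$\beta$ is inversely proportional to the aspect ratio \cite{CO}. A different
remedy, using overlapping subdomains, local eigenvalue problems and inner
iterations, was given by Nataf and Tournier~\cite{NT}.

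The most direct approach is the monolithic one of \v{S}\'{\i}stek
{\em et al.}~\cite{Sis}. BDDC is applied to the saddle point matrix as it
stands, with the pressure as an additional component, so that a code written for
elliptic systems can be reused. The same approach has been applied to the
Navier--Stokes equations \cite{HSB}. Both the interface problem and its
preconditioner are then indefinite. It was pointed out in \cite{Sis,LT,TL15}
that the existing analysis does not apply, and we know of no later convergence
bound. For nonsymmetric problems, the published BDDC estimates known to us
concern advection-diffusion equations, e.g.~\cite{TL08}, or discontinuous
pressures \cite{TZ}; those two papers require $H$ to be sufficiently small.

This paper has two aims. The first is to prove that, for the Stokes equations,
GMRES with the monolithic BDDC or FETI-DP preconditioner reduces the residual by
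a factor $\epsilon$ in
\[
O\big((1+\log(H/h))\,\log(1/\epsilon)\big)
\]
steps (Theorem~\ref{thm:stokes}). On uniform meshes of box-shaped subdomains,
the vertex values and the edge and face averages used in \cite{Sis} are
sufficient. If flux constraints as in \cite{LW,TL13} are added, the constant
depends only on properties of the individual subdomains. In particular, the
factor $\beta^{-2}$ of the earlier bounds for continuous pressures disappears,
and arbitrary viscosity jumps between subdomains are allowed. The second aim is
to prove a scalable polylogarithmic bound for the Oseen equations, with no
smallness condition on $H$ or on the Reynolds number (Theorem~\ref{thm:oseen}).

The analysis uses neither a positive definite reformulation nor the field of
values of the preconditioned operator. We bound its resolvent near the negative
real axis, and we show that the logarithmic factors come from the velocity
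alone, which forces the large eigenvalues of the Stokes operator to be real.
Several ingredients are classical. The sign change in the continuity equation
and the associated indefinite inner product are used, e.g., in \cite{BS}.
Products of matrices with positive definite Hermitian parts, which have no
negative eigenvalues, are studied in \cite{BJ}. For the passage from resolvent
bounds to polynomial iterations, see \cite{Nev}. The convective primal
constraints are of the type introduced in \cite{TL08}.

Section~\ref{sec:fem} describes the discretization and Section~\ref{sec:dd} the
coarse level spaces. The two algorithms are defined in Section~\ref{sec:red}.
Section~\ref{sec:tech} collects the estimates common to both flow problems. The
Stokes and the Oseen equations are treated in Sections~\ref{sec:stokes}
and~\ref{sec:oseen}, and Section~\ref{sec:num} compares the theory with
published computations.

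\section{Finite element discretization}\label{sec:fem}

Let $\Omega\subset\mathbb R^d$, $d=2$ or $3$, be a bounded connected Lipschitz
polytope, partitioned into $N\ge2$ subdomains $\Omega_i$. Each $\Omega_i$ is a
connected union of a bounded number of elements of a conforming, shape-regular,
quasi-uniform coarse mesh of size $H$, and the domains $H^{-1}\Omega_i$ are
uniformly Lipschitz. The coarse mesh is refined into a shape-regular,
quasi-uniform mesh with maximal element diameter $h\le H$. We write
\[
\ell=1+\log(H/h).
\]
The velocity space $V\subset H^1_0(\Omega)^d$ and the pressure space
$Q\subset C(\overline\Omega)$ are nodal finite element spaces of fixed degree,
and $Q$ contains the constants. Their restrictions to $\Omega_i$ are $V^{(i)}$
and $Q^{(i)}$, and $V^{(i)}_I=V^{(i)}\cap H^1_0(\Omega_i)^d$. All spaces are
complexified, and forms are conjugate linear in the second argument. The
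$L^2(\Omega_i)$ inner product and norm are $(\cdot,\cdot)_i$ and $\|\cdot\|_i$,
and $\av{g}_i$ is the mean of $g$ over $\Omega_i$.

The viscosity is a constant $\nu_i>0$ on $\Omega_i$, and
$\bb\in L^\infty(\Omega)^d$ is a real convection field. Let $Du=\nabla u$ or
$Du=(\nabla u+\nabla u^T)/\sqrt2$, and define
\begin{gather*}
a_i(u,v)=\nu_i(Du,Dv)_i,\qquad
n_i(u,v)=\tfrac12(\bb\cdot\nabla u,v)_i-\tfrac12(u,\bb\cdot\nabla v)_i,\\
k_i\big((u,p),(v,q)\big)=a_i(u,v)+n_i(u,v)-(p,\dv v)_i+(\dv u,q)_i+c_i(p,q).
\end{gather*}
Here $c_i$ is given by a real symmetric positive semi-definite matrix. The
discrete problem is to find $(u,p)\in V\times Q$ such that
\begin{equation}\label{eq:problem}
\sum_i k_i\big((u,p),(v,q)\big)=\sum_i(\mathbf f,v)_i,\qquad
\forall (v,q)\in V\times Q.
\end{equation}
The case $\bb=0$ is called the Stokes case. It includes pressure
stabilizations and, with $c_i(p,q)=\lambda_i^{-1}(p,q)_i$, almost incompressible
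elasticity. In the Oseen case, $\bb\ne0$, we assume that $D=\nabla$ and $c_i=0$.
The sign of the continuity equation has been chosen so that
\begin{equation}\label{eq:real}
\re k_i\big((u,p),(u,p)\big)=a_i(u,u)+c_i(p,p).
\end{equation}
For functions defined subdomain by subdomain, we set
$|u|_a^2=\sum_i a_i(u,u)$ and $\|p\|_\nu^2=\sum_i\nu_i^{-1}\|p\|_i^2$.
Stability is assumed only on the subdomains.

\begin{myassumption}\label{as:infsup}
For all $i$ and all $q\in Q^{(i)}$, we have $c_i(q,q)\le C\nu_i^{-1}\|q\|_i^2$
and
\[
\nu_i^{-1}\|q-\av{q}_i\|_i^2\le C\Big(\sup_{v\in V_I^{(i)}}
\frac{|(q,\dv v)_i|^2}{a_i(v,v)}+c_i(q,q)\Big).
\]
\end{myassumption}

The second inequality holds for the Taylor--Hood and MINI elements under the
usual conditions on the subdomain meshes, cf.~\cite{BBF}. For elasticity, the
first means that $\nu_i\le C\lambda_i$.

Let $Z$ be the space of constant pressures if $c_i(1,1)=0$ for all $i$, and let
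$Z=\{0\}$ otherwise. The global inf-sup constant is the largest $\beta$ such
that
\begin{equation}\label{eq:beta}
\beta^2\min_{\xi\in Z}\|q-\xi\|_\nu^2\le
\sup_{v\in V}\frac{|\sum_i(q,\dv v)_i|^2}{|v|_a^2}+\sum_i c_i(q,q),
\qquad\forall q\in Q.
\end{equation}
It is positive by Assumption~\ref{as:infsup}, but it can be arbitrarily small.

Generic constants $C$ depend only on the element type, on the regularity of the
meshes and subdomains, and on the constants in
Assumptions~\ref{as:infsup}--\ref{as:flux}. From Section~\ref{sec:tech} on, they
may also depend on upper bounds for the two numbers $\kappa/\beta$ and $\Theta$
of the next section. They have no other dependence on $N$, $H$, $h$, $\Omega$ or
the coefficients.

\section{A monolithic domain decomposition approach}\label{sec:dd}

Let $\Gamma_i$ denote the nodes which $\Omega_i$ shares with other subdomains.
Velocity nodes on $\partial\Omega$ carry no unknowns and are excluded; pressure
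nodes on $\partial\Omega$ are included. The interface nodes of each field are
divided into {\em classes}, namely the vertices, the open edges and the open
faces of the partition. For $d=2$, the word face means an edge. All nodes of a
class are shared by the same subdomains.

A {\em primal variable} is a real linear functional of the velocity, or of the
pressure, at the nodes of one class. The arithmetic mean over each class, of the
pressure and of each velocity component, is always primal. Let $\Wt$ be the
space of subdomain interface values $w=(w_i)_{i=1}^N$, of both fields, for which
each primal variable has the same value on all subdomains sharing its class. Its
subspace of continuous interface values is $\Wh$. We write $w=w_u+w_p$ for the
splitting into a velocity part and a pressure part. Similarly, $\Vt$ consists of
the $u\in\prod_iV^{(i)}$ with matching primal variables, and
$V_\Delta=\prod_iV_\Delta^{(i)}\subset\Vt$ of those whose primal variables
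vanish.

Let $\omega_i=\nu_i$ for the velocity and $\omega_i=\nu_i^{-1}$ for the
pressure. The averaging and jump operators on $\Wt$ are
\[
(E_Dw)(x)=\sum_i\delta_i(x)w_i(x),\qquad
\delta_i(x)=\frac{\omega_i}{\sum_{i'}\omega_{i'}},\qquad P_D=I-E_D,
\]
where the sums are over the subdomains sharing $x$. For constant viscosity these
are the weights of \cite{Sis}. Both operators are projections, and
\[
\Wt=\Wh\oplus J,\qquad J=P_D\Wt .
\]
The weights are constant on each class. Hence all primal variables of an element
of $J$ vanish. We need the standard jump estimate for the velocity alone.

\begin{myassumption}\label{as:jump}
For each $u\in\Vt$ there is a $v\in V_\Delta$ with interface values $P_Du$ such
that $|v|_a\le C\ell\,|u|_a$.
\end{myassumption}

This is the central estimate of the elliptic theory, and its constant is
independent of the $\nu_i$. For $D=\nabla$, the vertex values and the edge and
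face averages are sufficient; see \cite{MT,KWD} and \cite[Lemma~6.34]{TW}. The
proofs rest on the usual face and edge lemmas, which apply to nodal elements of
any fixed degree and to arithmetic as well as integral averages. For the
symmetric gradient, the primal variables of \cite{KW} are added. The estimate is
clearly preserved when the primal set is enlarged.

Let the {\em flux defect} $\kappa$ be the smallest number such that
\[
\Big|\int_{\Omega_i}\dv v\Big|\le\kappa H^{d/2}\|Dv\|_i,\qquad
\forall v\in V_\Delta^{(i)},\quad i=1,\dots,N.
\]

\begin{myassumption}\label{as:flux}
$\kappa^2\le Ch/H$.
\end{myassumption}

The subdomain P\'eclet number is
$\mathrm{Pe}=\max_i H\|\bb\|_{L^\infty(\Omega_i)}/\nu_i$. Let $\Theta$ be the
smallest number with $\Theta\ge\mathrm{Pe}$ and
\begin{equation}\label{eq:theta}
\Big|\sum_i n_i(u,v)\Big|\le\Theta\,|u|_a|v|_a,\qquad\forall u\in\Vt,
\end{equation}
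where $v$ ranges over $V_\Delta$ if $\kappa=0$, and over $\Vt$ if $\kappa>0$. In
the Stokes case $\Theta=0$.

Two coarse level spaces are considered. With $\phi_x$ the scalar nodal basis
function at a velocity node $x$, the flux and the convective flux of a class $G$
of $\Omega_i$ are
\[
\sum_{x\in G}v(x)\cdot\int_{\Omega_i}\nabla\phi_x\qquad\mbox{and}\qquad
\sum_{x\in G}v(x)\int_{\Omega_i}\bb\cdot\nabla\phi_x .
\]
In the {\em first choice}, the flux of each face is added to the primal
variables, except on flat faces with a uniform, i.e., periodic, mesh, where
nothing is added. On uniform meshes of box-shaped subdomains, this is just the
space of vertex values and edge and face averages. In the {\em second choice},
both kinds of fluxes are primal for every class and every subdomain sharing it.

Some elementary inequalities will be used repeatedly. The boundary of $\Omega_i$
carries of the order of $(H/h)^{d-1}$ nodes, and so does $\Gamma_i$ for the
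pressure. For finite element functions,
$h^{d-1}\sum_{x\in\partial\Omega_i}|v(x)|^2$ is equivalent to
$\|v\|^2_{L^2(\partial\Omega_i)}$, and
\begin{equation}\label{eq:trace}
\|v-\av{v}_i\|^2_{L^2(\partial\Omega_i)}\le CH\|\nabla v\|_i^2,\qquad
h^d\sum_{x\in\Gamma_i}|q(x)|^2\le C\|q\|_i^2 .
\end{equation}
If the values of $g$ on a set of nodes sum to zero, then $\av{g}_i$ is the
arithmetic mean of $\av{g}_i-g$ over that set. Together with \eqref{eq:trace}
and the Poincar\'e inequality, this gives
\begin{align}
H^{-2}\|v\|_i^2+H^{-1}\|v\|^2_{L^2(\partial\Omega_i)}&\le C\|\nabla v\|_i^2,
&&v\in V_\Delta^{(i)},\label{eq:poinc}\\
\|q\|_i^2&\le C(H/h)\|q-\av{q}_i\|_i^2,
&&\mbox{if }\textstyle\sum_{x\in\Gamma_i}q(x)=0.\label{eq:pmean}
\end{align}
Next, let $g$ be the pressure or a velocity component, with matching primal
variables. The means of $g_i$ and $g_{i'}$ over a common class $G$ agree, and
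the mean is the best constant approximation. Therefore
\begin{equation}\label{eq:class}
\sum_{x\in G}|g_i(x)-g_{i'}(x)|^2\le2\sum_{x\in G}|g_i(x)-\av{g}_i|^2
+2\sum_{x\in G}|g_{i'}(x)-\av{g}_{i'}|^2 .
\end{equation}
Since $(P_Dg)_i=\sum_{i'}\delta_{i'}(g_i-g_{i'})$ and
$\omega_i\delta_{i'}^2\le\min(\omega_i,\omega_{i'})$, it follows that
\begin{equation}\label{eq:l2jump}
\sum_i\omega_i\sum_{x\in\Gamma_i}|(P_Dg)_i(x)|^2\le
C\sum_i\omega_i\sum_{x\in\Gamma_i}|g_i(x)-\av{g}_i|^2 .
\end{equation}

\begin{mylemma}\label{lem:choices}
{\rm(a)} For the first choice and $D=\nabla$, Assumption~\ref{as:flux} holds.

{\rm(b)} For the second choice, $\kappa=0$. If also $\dv\bb=0$, then
$\Theta\le C\,\mathrm{Pe}$.

{\rm(c)} In all cases $\Theta\le C_\Omega\|\bb\|_{L^\infty}/\min_i\nu_i$, where
$C_\Omega$ may depend on $\Omega$ but not on $N$, $H$ or $h$.
\end{mylemma}

\beginproof
For $v\in V^{(i)}$, the integral $\int_{\Omega_i}\dv v$ is the sum of the fluxes
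of all classes of $\Omega_i$, and the weights $\int_{\Omega_i}\nabla\phi_x$ are
$O(h^{d-1})$.

(a) Let $v\in V_\Delta^{(i)}$. By the Cauchy--Schwarz inequality and
\eqref{eq:poinc}, any $O((H/h)^{d-2})$ nodes with weights $O(h^{d-1})$
contribute at most
\[
C(hH^{d-2})^{1/2}\|v\|_{L^2(\partial\Omega_i)}\le
C(h/H)^{1/2}H^{d/2}\|\nabla v\|_i .
\]
This covers the nodes outside the open faces, and faces with a primal flux
contribute nothing. On a remaining face, the weights are $\mu_x\mathbf n$, with
$\mathbf n$ fixed and $\mu_x$ periodic. The mean of $v$ over the face vanishes,
so we may subtract from $\mu_x$ its mean over a period cell. The new weights sum
to zero on each complete cell. By an inverse inequality, such a cell contributes
at most $Ch^{d/2}$ times the $L^2$ norm of $\nabla v$ on the adjacent elements.
There are $O((H/h)^{d-1})$ cells, so their sum has the bound displayed above.
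The incomplete cells contain $O((H/h)^{d-2})$ nodes.

(b) All fluxes of $v\in V_\Delta^{(i)}$ vanish, so $\kappa=0$. If $\dv\bb=0$,
then $\int_{\Omega_i}\bb\cdot\nabla\phi_x=0$ at interior nodes, and hence
$\int_{\Omega_i}\bb\cdot\nabla v=0$. Thus $n_i(u,v)=n_i(u-\av{u}_i,v)$, which is
at most $C\,\mathrm{Pe}\,\nu_i\|\nabla u\|_i\|\nabla v\|_i$ in modulus by the
Poincar\'e inequality and \eqref{eq:poinc}.

(c) The Friedrichs inequality for piecewise $H^1$ functions \cite{Bre} bounds
$\|u\|^2_{L^2(\Omega)}$, for $u$ vanishing on $\partial\Omega$, by
$C_\Omega(\sum_i\|\nabla u\|_i^2+H^{-1}\sum_F\|[u]\|^2_{L^2(F)})$, where $[u]$
is the jump across the face $F$. For $u\in\Vt$, \eqref{eq:class} and
\eqref{eq:trace} bound the second term by a multiple of the first. The claim now
follows from the definition of $n_i$.
\endproof

\section{Reduced systems of linear equations}\label{sec:red}

A pair in $V^{(i)}\times Q^{(i)}$ is called {\em interior} if it vanishes on
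$\Gamma_i$. A pair $(u,p)$ is called {\em harmonic} if $k_i((u,p),y)=0$ for all
interior pairs $y$. If $(u,p)$ is both, then \eqref{eq:real} gives $u=0$ and
$c_i(p,p)=0$, and Assumption~\ref{as:infsup} shows that $p$ is constant, hence
zero. Each $w\in\Wt$ therefore has a unique harmonic extension $(u,p)$. The
Schur complement form is
\[
s(w,y)=\sum_i k_i\big((u,p),(v,q)\big),\qquad w,y\in\Wt,
\]
where $(v,q)$ is {\em any} extension of $y$. We define
\begin{equation}\label{eq:norms}
|w|^2=\re s(w,w)=|u|_a^2+\sum_i c_i(p,p),\qquad
\tn{w}^2=|w|^2+\kappa^2\min_{\xi\in Z}\|p-\xi\|_\nu^2 .
\end{equation}

Let $\St$ and $\widehat S$ be the matrices of $s$ on $\Wt$ and $\Wh$.
Elimination of the interior unknowns reduces \eqref{eq:problem} to a system with
the matrix $\widehat S$. The BDDC preconditioner is $E_D\St^{-1}E_D^T$, and the
preconditioned operator $T:\Wh\to\Wh$ is given by
\begin{equation}\label{eq:T}
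Tx=E_Dw,\qquad\mbox{where }w\in\Wt,\quad s(w,y)=s(x,E_Dy)\quad\forall y\in\Wt.
\end{equation}
In FETI-DP, Lagrange multipliers enforce the continuity of both fields. Let $B$
be the signed Boolean jump matrix and $B_D$ its scaled version, with
$B_D^TB=P_D$. The system matrix is $B\St^{-1}B^T$, and the Dirichlet
preconditioner $B_D\St B_D^T$ is applied from the right. The map $B_D^T$
identifies the range of $B$ with $J$, and the preconditioned operator becomes
$U:J\to J$,
\begin{equation}\label{eq:U}
Uj=P_Dw,\qquad\mbox{where }w\in\Wt,\quad s(w,y)=s(j,P_Dy)\quad\forall y\in\Wt.
\end{equation}
The vector $w$ in \eqref{eq:U} belongs to
\[
\mathcal N=\{w\in\Wt:\ s(w,y)=0\quad\forall y\in\Wh\}.
\]
Since $E_D$ does not mix the two fields, $T$ and $U$ are unchanged if the
continuity equation is given its usual, opposite sign.

\begin{myremark}\label{rem:constant}\rm
Let $Z\neq\{0\}$. The right-hand sides in \eqref{eq:T} and \eqref{eq:U} vanish
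for $y=(0,1)$, so any solution satisfies $\sum_i\int_{\Omega_i}\dv u=0$. We
restrict $\Wt$ to the subspace defined by this condition, which contains $\Wh$,
and restrict $J$ accordingly. A solution of the restricted problem solves the
original one after a suitable constant is added to its pressure. On the subspace
we have $s((0,1),\cdot)=s(\cdot,(0,1))=0$, and we factor out the constant
pressures. This convention is in force from now on. Lemma~\ref{lem:jump} shows
that $|\cdot|$ is then a norm, so that $s$ is nonsingular on every subspace of
$\Wt$.
\end{myremark}

Operator norms and GMRES residuals are measured by $\tn{\cdot}$ on $\Wh$ and by
$|\cdot|$ on $J$. Both norms come from inner products. For $\kappa=0$, both are
given by the symmetric part of the Schur complement.

\section{Some estimates and a polynomial lemma}\label{sec:tech}

For $j\in J$, let $\|j_u\|_*$ be the minimum of $|v|_a$ over all extensions $v$
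of $j_u$. Let $\|j_p\|_*=\|j_p^0\|_\nu$, where $j_p^0$ is the extension of $j_p$
by zero nodal values. Set $\|j\|_*=\|j_u\|_*+\|j_p\|_*$.

\begin{mylemma}\label{lem:jump}
Let $w\in\Wt$ have the harmonic extension $(u,p)$. Then
\[
\sum_i\nu_i^{-1}\|p-\av{p}_i\|_i^2\le C|w|^2,\qquad
\|(P_Dw)_u\|_*\le C\ell\,|w|,\qquad \|(P_Dw)_p\|_*\le C|w| .
\]
Moreover, $|w|=0$ implies that $u=0$ and $p\in Z$.
\end{mylemma}

\beginproof
For $v\in\prod_iV_I^{(i)}\subset V_\Delta$, harmonicity and \eqref{eq:theta}
give $|\sum_i(p,\dv v)_i|\le(1+\Theta)|u|_a|v|_a$. The sum over $i$ of the
suprema in Assumption~\ref{as:infsup} is therefore at most
$(1+\Theta)^2|u|_a^2$, which proves the first inequality. The second is
Assumption~\ref{as:jump}. The third follows from \eqref{eq:l2jump}, multiplied
by $h^d$, from \eqref{eq:trace}, and from the first. If $|w|=0$, then $P_Dw=0$,
so $(u,p)$ is continuous. Since $Du=0$ and $u$ vanishes on $\partial\Omega$, we
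have $u=0$. The pressure is constant on each subdomain, hence on $\Omega$, and
$c_i(p,p)=0$ for all $i$.
\endproof

The form $s$ is not uniformly bounded with respect to $|\cdot|$, since this norm
gives little control of the subdomain means of the pressure. It is bounded when
its second argument is a jump, and this is all that will be needed.

\begin{mylemma}\label{lem:cont}
We have $\tn{w}\le C|w|$ for $w\in J\cup\mathcal N$. There is a constant
$\gamma\ge2$ such that, for all $j\in J$,
\begin{equation}\label{eq:cont}
|s(w,j)|\le\gamma\,\tn{w}\,|j|\quad(w\in\Wt),\qquad
|s(w,j)|\le\gamma\,|w|\,|j|\quad(w\in J\cup\mathcal N).
\end{equation}
Furthermore, for all $w\in\Wt$ and $j\in J$,
\begin{equation}\label{eq:PD}
|P_Dw|\le C\ell\,|w|,\qquad |(P_Dw)_p|\le C|w|,\qquad |j_u|+|j_p|\le C|j| .
\end{equation}
\end{mylemma}

\beginproof
Let $(u,p)$ be the harmonic extension of $w$. We extend $j$ by $(v,j_p^0)$,
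where $v\in V_\Delta$ and $|v|_a=\|j_u\|_*$. By Remark~\ref{rem:constant}, for
any $\xi\in Z$,
\[
\sum_i(p,\dv v)_i=\sum_i(p-\av{p}_i,\dv v)_i+\sum_i(\av{p}_i-\xi,\dv v)_i .
\]
The first sum is bounded by $C|w||v|_a$, by Lemma~\ref{lem:jump}, and the second
by $C\kappa\|p-\xi\|_\nu|v|_a$. The other terms of $s(w,j)$ are bounded by
$C|w|\|j\|_*$, by the Cauchy--Schwarz inequality, \eqref{eq:theta} and the upper
bound on $c_i$. Thus
\begin{equation}\label{eq:star}
|s(w,j)|\le C\,\tn{w}\,\|j\|_* .
\end{equation}

If $w\in J$, the nodal values of $p$ on each $\Gamma_i$ sum to zero. Then
\eqref{eq:pmean}, Assumption~\ref{as:flux} and Lemma~\ref{lem:jump} give
$\kappa\|p\|_\nu\le C|w|$, so $\tn{w}\le C|w|$. Taking $w=j$ in \eqref{eq:star},
we obtain $|j|\le C\|j\|_*$. Conversely, $\|j_u\|_*\le|j|$ by definition, and
$\|j_p\|_*\le C|j|$ by Lemma~\ref{lem:jump}, since $P_Dj=j$. The two norms are
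therefore equivalent on $J$. This proves \eqref{eq:PD} and the first part of
\eqref{eq:cont}.

It remains to show that $\tn{w}\le C|w|$ for $w\in\mathcal N$, when $\kappa>0$.
The pressure $\hat p=p-(P_Dw)_p^0$ belongs to $Q$, and
$\|p-\hat p\|_\nu\le C|w|$. For $v\in V$ we have $\sum_ik_i((u,p),(v,0))=0$, and
hence $|\sum_i(\hat p,\dv v)_i|\le C|w||v|_a$. Also
$\sum_ic_i(\hat p,\hat p)\le C|w|^2$. Applying \eqref{eq:beta} to $\hat p$, we
find $\kappa\min_{\xi\in Z}\|p-\xi\|_\nu\le C(\kappa+\kappa/\beta)|w|$.
\endproof

The last step is the only place where $\beta$ is used, and it is not needed when
$\kappa=0$. We now fix
\[
r=1/(2\gamma^3),\qquad \eta=\arcsin(1/\gamma).
\]

\begin{mylemma}\label{lem:key}
We have $\|U\|\le C\ell^2$. Let $j\in J$, $z\in\mathbb C$ and $f=(U-z)j$, and
let $w$ be as in \eqref{eq:U}.

{\rm(a)} If $\re\big(\bar z\,s(j,j)\big)\le|j|^2/(2\gamma^2)$, then
$|j|\le2\gamma^3|f|$. In particular, $\|(U-z)^{-1}\|\le2\gamma^3$ whenever
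$|z|\le r$ or $|\arg z|\ge\pi-\eta$.

{\rm(b)} If $|z|\ge1$ and $|f|\le|j|$, then $|w|\le C|z|^{1/2}|j|$ and
$|j_p|\le C|z|^{-1/2}|j|$.
\end{mylemma}

\beginproof
Taking $y=w$ in \eqref{eq:U}, we have
\begin{equation}\label{eq:identity}
s(w,w)=s(j,P_Dw)=\bar z\,s(j,j)+s(j,f).
\end{equation}
The first equality, \eqref{eq:cont} and \eqref{eq:PD} give $|w|\le C\ell|j|$,
and so $|Uj|=|P_Dw|\le C\ell^2|j|$. Taking $y=j$ in \eqref{eq:U} gives
$|j|^2=\re s(w,j)\le\gamma|w||j|$. Hence
\[
\gamma^{-2}|j|^2\le|w|^2\le\re\big(\bar z\,s(j,j)\big)+\gamma|j||f|,
\]
which proves the first claim in (a). The number $s(j,j)$ has real part $|j|^2$
and modulus at most $\gamma|j|^2$, so $|\arg s(j,j)|\le\pi/2-\eta$. The
hypothesis of (a) therefore holds for every $j$ if $|z|\le r$ or
$|\arg z|\ge\pi-\eta$.

Under the hypotheses of (b), \eqref{eq:identity} gives
$|w|^2\le2\gamma|z||j|^2$. Since $zj_p=(P_Dw)_p-f_p$, the last two inequalities
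of \eqref{eq:PD} give $|z||j_p|\le C(|w|+|f|)\le C|z|^{1/2}|j|$.
\endproof

The next lemma is a quantitative form of the relation between the two spectra.

\begin{mylemma}\label{lem:TU}
We have $\|T\|\le C\ell^2$. If $z\ne1$ is not an eigenvalue of $U$, then $T-z$
is invertible and
\[
\|(T-z)^{-1}\|\le\frac{C}{|1-z|}\big(1+|z|\,\|(U-z)^{-1}\|\big).
\]
\end{mylemma}

\beginproof
Define $X:J\to\Wh$ and $Y:\Wh\to J$ by
\[
s(Xj,y)=s(j,y)\quad\forall y\in\Wh,\qquad s(Yx,y)=s(x,y)\quad\forall y\in J .
\]
By \eqref{eq:cont}, $\|Y\|\le\gamma$. The vector $w=j-Xj$ lies in $\mathcal N$,
so $|w|^2=\re s(w,j)\le\gamma|w||j|$. By Lemma~\ref{lem:cont},
$\tn{Xj}\le\tn{j}+\tn{w}\le C|j|$.

For the same $w$ we have $P_Dw=j$ and $s(w,y)=s(w,P_Dy)=s(j-YXj,P_Dy)$ for all
$y\in\Wt$. Hence $U^{-1}=I-YX$. Exchanging the roles of $J$ and $\Wh$, we obtain
$T^{-1}=I-XY$. It follows that $TX=XU$ and $T-I=TXY=XUY$, which bounds $\|T\|$.
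These identities also give
\[
(T-z)\big(I-XU(U-z)^{-1}Y\big)=T-z-XUY=(1-z)I .
\]
The estimate follows from $U(U-z)^{-1}=I+z(U-z)^{-1}$.
\endproof

Finally, we convert resolvent bounds into GMRES bounds. For $R\ge2$, let
\[
\mathcal K=\{z\in\mathbb C:\ r\le|z|\le R,\ |\arg z|\le\pi-\eta\}.
\]
This set contains the disc $|z-1|\le1/2$. By Lemma~\ref{lem:TU}, a uniform bound
for the resolvent of $U$ on a set disjoint from $\mathcal K$ therefore implies
one for the resolvent of $T$.

\begin{mylemma}\label{lem:poly}
Let the set $\mathcal T$ and the number $\alpha$ be as in one of the two cases

{\rm(a)} $\mathcal T=\{\re z\ge1,\ |\im z|\le1\}$ and $\alpha=2$;

{\rm(b)} $\mathcal T=\{|z|\ge1,\ |\arg z|\le\theta\}$, with $0<\alpha<1$ and
$0<\theta<\pi-\alpha\pi/2$.

\noindent Let $\A$ be an operator on a finite-dimensional Hilbert space, with
$\|\A\|\le\Lambda$, $\Lambda\ge1$, and with $\|(\A-z)^{-1}\|\le C_0$ for all
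$z\notin\mathcal K\cup\mathcal T$. Then there is a polynomial $\Psi$ with
\[
\Psi(0)=1,\qquad\|\Psi(\A)\|\le1/2,\qquad\deg\Psi\le C\Lambda^{1/\alpha},
\]
where $C$ depends only on $\mathcal K$, $\mathcal T$, $\alpha$ and $C_0$.
\end{mylemma}

\beginproof
Let $t=2R$ and $C_1=1+tC_0$. We may assume that $\Lambda\ge t$.

{\it Step 1: a bounded operator.} Let
$\mathcal G=\A(\A+t)^{-1}=I-t(\A+t)^{-1}$, so that $\|\mathcal G\|\le C_1$. For
real $\zeta\le0$, the number $z=\zeta t/(1-\zeta)$ lies in $(-t,0]$, and
\[
(\mathcal G-\zeta)^{-1}=(1-\zeta)^{-1}\big(I+(t+z)(\A-z)^{-1}\big)
\]
has norm at most $C_1$. By Neumann series, the resolvent of $\mathcal G$ is
bounded by $2C_1$ outside, and on the boundary of, the compact set
\[
\mathcal S=\{\zeta:\ |\zeta|\le C_1+1,\ \dist(\zeta,(-\infty,0])\ge1/(2C_1)\}.
\]
This set has a connected complement and does not contain $0$. By Runge's
theorem, $1/\zeta$ is a uniform limit of polynomials on $\mathcal S$. Hence
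there are polynomials with the value $1$ at $0$ which are arbitrarily small on
$\mathcal S$. By the Cauchy integral formula, one of them, $\Psi_0$, depending
only on $C_1$, satisfies $\|\Psi_0(\mathcal G)\|\le1/4$. There is then an
$\epsilon_0>0$, also depending only on $C_1$, such that
\begin{equation}\label{eq:perturb}
\|\mathcal G'-\mathcal G\|\le C_1\epsilon_0\quad\Longrightarrow\quad
\|\Psi_0(\mathcal G')\|\le1/2 .
\end{equation}

{\it Step 2: an entire function.} In case (a), let
$e(z)=(\cosh\sqrt z-1)/z$. In case (b), let
$e(z)=\sum_{k\ge0}z^k/\Gamma(\alpha k+1)$ be the Mittag-Leffler function. In
both cases $e$ is entire, all its Taylor coefficients are positive, and
$|e(z)|\le C\exp(C|z|^{1/\alpha})$. We claim that, for all $L\ge1$,
\begin{equation}\label{eq:decay}
|e(-Lz)|\le C\,e(LR)/|z|,\qquad z\in\mathcal K\cup\mathcal T .
\end{equation}
On $\mathcal K$ this follows from the positivity of the coefficients. In case
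(a), we have $|\im\sqrt z|\le1/2$ on $\mathcal T$, and so
$|e(-Lz)|\le(1+\cosh(\sqrt L/2))/(L|z|)$, which implies \eqref{eq:decay}. In
case (b), we use $e(LR)\ge1$ and the classical bound
$|e(\zeta)|\le C/(1+|\zeta|)$, valid for $\mu\le|\arg\zeta|\le\pi$ whenever
$\mu>\alpha\pi/2$, cf.~\cite[Theorem~1.6]{Pod}.

Let $\psi(z)=\big(e(-Lz)/e(Lt)\big)^2$, so that $\psi(-t)=1$. We apply the
Cauchy formula on the boundary of
$(\mathcal K\cup\mathcal T)\cap\{|z|\le\Lambda+1\}$. On this curve the resolvent
of $\A$ is bounded by $\max(C_0,1)$, and the integral of $|z|^{-2}$ is bounded
independently of $\Lambda$. Thus
\[
\|\psi(\A)\|\le C\big(e(LR)/e(2LR)\big)^2 .
\]
The right-hand side tends to zero as $L\to\infty$, because $e$ has positive
coefficients and is not a polynomial. We fix $L$, independently of $\Lambda$,
so that $\|\psi(\A)\|\le\epsilon_0/4$.

{\it Step 3: truncation.} Let $\psi_n$ be the Taylor polynomial of $\psi$ of
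degree $n$. Cauchy's estimates on $|z|=2\Lambda$ give
\[
\|\psi_n(\A)-\psi(\A)\|+|\psi_n(-t)-1|\le C\exp(C\Lambda^{1/\alpha})\,2^{-n}.
\]
For some $n\le C\Lambda^{1/\alpha}$, the polynomial $\chi=\psi_n/\psi_n(-t)$
therefore satisfies $\chi(-t)=1$ and $\|\chi(\A)\|\le\epsilon_0$. Then
$g(z)=z(1-\chi(z))/(z+t)$ is a polynomial of degree at most $n$, with $g(0)=0$
and $g(\A)-\mathcal G=-\mathcal G\chi(\A)$. By \eqref{eq:perturb},
$\Psi=\Psi_0\circ g$ has the required properties.
\endproof

\section{The Stokes equations}\label{sec:stokes}

In this section $\bb=0$. The operator $U$ is then self-adjoint with respect to
an indefinite inner product. By Lemma~\ref{lem:key}(b), an approximate
eigenvector for a large $z$ is almost a pure velocity, and on such vectors the
inner product is positive. This leads to the following lemma.

\begin{mylemma}\label{lem:real}
There is a constant $R\ge\gamma$ such that
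$\|(U-z)^{-1}\|\le\max(1,\,C/|\im z|)$ for all non-real $z$ with $|z|\ge R$.
\end{mylemma}

\beginproof
Write $y^\flat=y_u-y_p$ and $[w,y]=s(w,y^\flat)$. If $(u,p)$ and $(v,q)$ are the
harmonic extensions of $w$ and $y$, then $(v,-q)$ extends $y^\flat$, and
\[
[w,y]=\sum_i\big(a_i(u,v)-(p,\dv v)_i-(\dv u,q)_i-c_i(p,q)\big).
\]
This form is Hermitian. Let $j$, $f$ and $w$ be as in Lemma~\ref{lem:key}. We
have to bound $|j|$ in terms of $|f|$, and may assume that $|f|\le|j|$. By
\eqref{eq:U}, with $y=w^\flat$,
\[
\bar z\,[j,j]+[j,f]=[j,Uj]=s(j,P_Dw^\flat)=[w,w],
\]
which is real. Taking imaginary parts and using \eqref{eq:cont} and
\eqref{eq:PD}, we obtain $|\im z|\,|[j,j]|\le C|j||f|$. On the other hand, by
Lemma~\ref{lem:key}(b),
\[
[j,j]=\re s(j,j)-2\re s(j,j_p)\ge\big(1-C|z|^{-1/2}\big)|j|^2\ge|j|^2/2,
\]
provided that $R$ is large enough. Hence $|\im z|\,|j|\le C|f|$.
\endproof

\begin{mytheorem}\label{thm:stokes}
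Let $\bb=0$, let Assumptions~\ref{as:infsup}--\ref{as:flux} hold, and let $\A$
be the BDDC operator $T$ or the FETI-DP operator $U$. Then
\[
\|\A\|\le C\big(1+\log(H/h)\big)^2,\qquad\|\A^{-1}\|\le C,
\]
and every eigenvalue of $\A$ outside the fixed compact set $\mathcal K$ is real
and larger than $R$. There is an integer
\[
m\le C\big(1+\log(H/h)\big)
\]
such that the residuals $r_k$ of GMRES, and of GMRES restarted every $m$ steps,
satisfy
\begin{equation}\label{eq:gmres}
\|r_k\|\le2^{-\lfloor k/m\rfloor}\|r_0\|,\qquad k\ge0 .
\end{equation}
The constants are independent of $N$, $H$ and $h$, and $\beta$ enters only
through an upper bound for $\kappa/\beta\le C(h/H)^{1/2}/\beta$. For the second
choice of the coarse level space, they are independent of $\beta$, of the
$\nu_i$ and, for elasticity, of the $\lambda_i$.
\end{mytheorem}

\beginproof
The norm bounds follow from Lemmas~\ref{lem:key} and~\ref{lem:TU}, with $z=0$
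for the inverses. The statement on the eigenvalues follows from these lemmas and
Lemma~\ref{lem:real}.

Let $\mathcal T$ be as in Lemma~\ref{lem:poly}(a), and let
$z\notin\mathcal K\cup\mathcal T$. If $|z|<r$ or $|\arg z|>\pi-\eta$, then
Lemma~\ref{lem:key}(a) bounds $(U-z)^{-1}$. Otherwise $|z|>R$, and we claim that
$|\im z|\ge1$. For $\re z\ge1$ this holds since $z\notin\mathcal T$; for
$0\le\re z<1$ since $R\ge2$; and for $\re z<0$ since
$|\im z|\ge R\sin\eta=R/\gamma$. Then Lemma~\ref{lem:real} applies. The
resolvent of $U$, and hence that of $T$, is thus uniformly bounded outside
$\mathcal K\cup\mathcal T$.

Lemma~\ref{lem:poly}(a), with $\Lambda=C\ell^2$, provides a polynomial $\Psi$ of
degree at most $m\le C\ell$ with $\Psi(0)=1$ and $\|\Psi(\A)\|\le1/2$. Since
$\A$ and the inner product are real, the coefficients of $\Psi$ can be replaced
by their real parts. The minimal residual property gives \eqref{eq:gmres}. For
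the second choice, $\kappa=0$ by Lemma~\ref{lem:choices}, so that both
$\kappa/\beta$ and $\Theta$ vanish.
\endproof

\begin{myremark}\rm
If GMRES without restarts is run in another inner product, e.g., the Euclidean
one, then \eqref{eq:gmres} holds with an additional factor $K$, the ratio of the
equivalence constants of the two norms. This costs at most
$m\lceil\log_2K\rceil$ further steps and does not change the rate.
\end{myremark}

\section{The Oseen equations}\label{sec:oseen}

We now allow $\bb\neq0$, with $D=\nabla$ and $c_i=0$. All results of
Section~\ref{sec:tech} remain available, but Lemma~\ref{lem:real} does not. We
show instead that the convection is negligible on approximate eigenvectors for
large $z$. Their boundary values are small in $L^2$, and the next lemma shows
that the energy of their extensions is then concentrated near the interface.

\begin{mylemma}\label{lem:layer}
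For each $\epsilon\in(0,1)$ there is a $\tau_\epsilon>0$, depending only on
$\epsilon$, with the following property. If $h\le\tau_\epsilon H$ and $(v,q)$ is
harmonic on $\Omega_i$, with $v\in V_\Delta^{(i)}$, then
\[
|n_i(v,v)|\le C\epsilon\,\nu_i\Big(\|\nabla v\|_i^2
+\frac1{\tau_\epsilon H}\|v\|^2_{L^2(\partial\Omega_i)}\Big),
\]
where $C$ is independent of $\epsilon$.
\end{mylemma}

\beginproof
By scaling we may take $H=\nu_i=1$ and $|\bb|\le\Theta$. Subtracting a constant
from $q$ preserves harmonicity, so let $\av{q}_i=0$. Assumption~\ref{as:infsup}
and \eqref{eq:poinc} then give $\|q\|_i+\|v\|_i\le C\|\nabla v\|_i$. Let
\[
M=\lceil\epsilon^{-4}\rceil,\qquad\tau_\epsilon=\tfrac12\epsilon^28^{-M},\qquad
A^2=\|\nabla v\|_i^2+\tau_\epsilon^{-1}\|v\|^2_{L^2(\partial\Omega_i)},
\]
and let $\rho(x)=\dist(x,\partial\Omega_i)$. The $M$ layers
$\{\tau/2<\rho<4\tau\}$ with $\tau=\epsilon^28^{-k}$, $k=1,\dots,M$, are
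disjoint. For one of them, which we denote by $\mathcal L$, we have
\begin{equation}\label{eq:layer}
\|\nabla v\|_{L^2(\mathcal L)}+\|q\|_{L^2(\mathcal L)}\le C\epsilon^2A,\qquad
\|v\|_{L^2(\rho<4\tau)}\le C\tau A .
\end{equation}
The first inequality is the pigeonhole principle. The second follows from
$\tau\ge\tau_\epsilon$ and the standard estimate
$\|v\|^2_{L^2(\rho<4\tau)}\le
C(\tau^2\|\nabla v\|_i^2+\tau\|v\|^2_{L^2(\partial\Omega_i)})$ for Lipschitz
domains.

Let $\varphi=\min(1,\max(0,\rho/\tau-1))$, and let $I_h$ denote nodal
interpolation. The pair $(I_h(\varphi v),I_h(\varphi q))$ is interior, and so
\begin{equation}\label{eq:test}
k_i\big((v,q),(\varphi v,\varphi q)\big)=k_i\big((v,q),(e_v,e_q)\big),
\end{equation}
where $e_v=\varphi v-I_h(\varphi v)$ and $e_q=\varphi q-I_h(\varphi q)$. These
errors vanish on the elements where $\varphi$ is constant. Since $h\le\tau/2$,
all other elements lie in $\mathcal L$. On each of those we may subtract a
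constant from $\varphi$ without changing the errors, and the remainder is at
most $h/\tau$ in modulus. Inverse inequalities then give
\[
\|e_v\|_i+\tau\|\nabla e_v\|_i\le C\|v\|_{L^2(\mathcal L)},\qquad
\|e_q\|_i\le C\|q\|_{L^2(\mathcal L)} .
\]
By \eqref{eq:layer} and $\tau\le\epsilon^2$, the right-hand side of
\eqref{eq:test} is at most $C\epsilon^2A^2$ in modulus. The real part of the
left-hand side is
\[
\int_{\Omega_i}\varphi|\nabla v|^2+\re(\nabla v,v\otimes\nabla\varphi)_i
-\re(q,v\cdot\nabla\varphi)_i
-\frac12\int_{\Omega_i}(\bb\cdot\nabla\varphi)|v|^2 .
\]
Since $|\nabla\varphi|\le1/\tau$ and $\nabla\varphi$ is supported in
$\mathcal L$, the last three terms are also at most $C\epsilon^2A^2$ in modulus.
Hence $\|\nabla v\|_{L^2(\rho>2\tau)}\le C\epsilon A$, and
\[
|n_i(v,v)|\le C\big(\|\nabla v\|_{L^2(\rho>2\tau)}\|v\|_i
+\|\nabla v\|_i\|v\|_{L^2(\rho<2\tau)}\big)\le C\epsilon A^2.\qquad\Box
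\]

\begin{mytheorem}\label{thm:oseen}
Let $D=\nabla$ and $c_i=0$, let Assumptions~\ref{as:infsup}--\ref{as:flux} hold,
and let $\A$ be $T$ or $U$. Then $\|\A\|\le C(1+\log(H/h))^2$ and
$\|\A^{-1}\|\le C$. For each $\delta>0$, the estimate \eqref{eq:gmres} holds
with
\[
m\le C_\delta\big(1+\log(H/h)\big)^{2+\delta}.
\]
The constants are independent of $N$, $H$ and $h$. They depend on upper bounds
for $\kappa/\beta$ and $\Theta$, neither of which has to be small. For the
second choice of the coarse level space and $\dv\bb=0$, they are independent of
$\beta$ and depend on $\bb$ and the $\nu_i$ only through the subdomain P\'eclet
number.
\end{mytheorem}

\beginproof
The norm bounds follow from Lemmas~\ref{lem:key} and~\ref{lem:TU}. Let
$\alpha=2/(2+\delta)$, and fix $\theta$ with $\pi/2<\theta<\pi-\alpha\pi/2$. We
claim that, for a sufficiently large constant $R$,
\begin{equation}\label{eq:tail}
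\|(U-z)^{-1}\|\le2\gamma^3,\qquad\mbox{if }|z|>R\mbox{ and }|\arg z|>\theta .
\end{equation}

Let $j$, $f$ and $w$ be as in Lemma~\ref{lem:key}; we may again assume that
$|f|\le|j|$. Suppose first that $h\le\tau_\epsilon H$, with $\epsilon$ to be
chosen. Define
$\|j\|_\partial^2=\sum_i\nu_iH^{-1}\|j_u\|^2_{L^2(\partial\Omega_i)}$. By
\eqref{eq:l2jump} and \eqref{eq:trace}, $\|P_Dy\|_\partial\le C|y|$ for all
$y\in\Wt$. Since $zj=P_D(w-f)$, Lemma~\ref{lem:key}(b) gives
\[
\|j\|_\partial+|j_p|\le C|z|^{-1/2}|j| .
\]
Let $(v,q)$ be the harmonic extension of $j_u$. Then $v\in V_\Delta$ and
$|v|_a=|j_u|\le C|j|$. The pair $(0,q)$ is interior, so $(\dv v,q)_i=0$ and
$s(j_u,j_u)=|v|_a^2+\sum_in_i(v,v)$. By \eqref{eq:cont}, \eqref{eq:PD} and
Lemma~\ref{lem:layer},
\[
|\im s(j,j)|\le\sum_i|n_i(v,v)|+C|j||j_p|\le
C\Big(\epsilon+\frac{\epsilon}{\tau_\epsilon|z|}+|z|^{-1/2}\Big)|j|^2 .
\]
We choose first $\epsilon$ and then $R$ so that the right-hand side is at most
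$\tan(\theta-\pi/2)\,|j|^2$. Then $|\arg s(j,j)|\le\theta-\pi/2$, so that
$\re(\bar z\,s(j,j))\le0$, and Lemma~\ref{lem:key}(a) gives \eqref{eq:tail}.

If instead $h>\tau_\epsilon H$ for this $\epsilon$, then $\ell$, and hence
$\|U\|$, is bounded by a constant. In that case \eqref{eq:tail} holds as soon as
$R\ge\|U\|+1$.

By \eqref{eq:tail} and Lemmas~\ref{lem:key}(a) and~\ref{lem:TU}, the resolvents
of $U$ and $T$ are uniformly bounded outside the set $\mathcal K\cup\mathcal T$
of Lemma~\ref{lem:poly}(b). That lemma, with $\Lambda=C\ell^2$, gives
\eqref{eq:gmres} with $m\le C_\delta\ell^{2/\alpha}=C_\delta\ell^{2+\delta}$.
The last statement follows from Lemma~\ref{lem:choices}(b).
\endproof

\begin{myremark}\rm
In a Picard iteration for the Navier--Stokes equations, $\bb$ is only discretely
divergence free. Theorem~\ref{thm:oseen} still applies, with $\Theta$ bounded by
a multiple of the Reynolds number as in Lemma~\ref{lem:choices}(c). No
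uniformity is claimed as $\Theta\to\infty$.
\end{myremark}

\section{Comparison with numerical experiments}\label{sec:num}

No new computations are reported here, and the constants in the two theorems,
which involve Runge's theorem, have not been made explicit. The predicted
behavior can be compared with the results in \cite{Sis} for a three-dimensional
driven cavity with $Q_2$--$Q_1$ elements, where the pressure is fixed at one
node. With vertex, edge and face constraints and $H/h=4$, GMRES needed $23$,
$26$, $27$ and $27$ steps for $8$, $27$, $64$ and $125$ subdomains. With $8$
subdomains and $H/h=2$, $4$, $8$ and $12$, it needed $19$, $23$, $26$ and $29$
steps. Both series are consistent with Theorem~\ref{thm:stokes}. With vertex
constraints alone, a case which our hypotheses exclude, the first series became
$31$, $50$, $75$ and $115$.

\end{document}
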